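\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\sst}{{\operatorname{ss}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The stability scattering diagram]{A short construction of the stability scattering diagram}
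\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bridgeland's theorem that the Joyce invariants of a quiver with potential form a consistent scattering diagram. The deep input to the original proof is Joyce's no-poles theorem. We prove this for any quiver with relations by an induction on dimension, starting from the fact that a semistable representation with a generating vector has no non-trivial automorphisms. The remaining steps reduce to a calculation with block matrices and a telescoping product.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{scat} showed that the semistable representations of a quiver with potential give rise to a consistent scattering diagram, and so brought representation theory to bear on the structures used by Gross, Hacking, Keel and Kontsevich \cite{ghkk} to study cluster algebras. He first builds a diagram in the motivic Hall algebra and then takes Euler characteristics. The difficulty lies in the second step. The classes of moduli stacks have poles of arbitrarily high order at $q=1$, and one must know that taking a logarithm leaves only simple poles. This is Joyce's no-poles theorem, which is quoted in \cite{scat} without proof.

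The purpose of this paper is to prove Bridgeland's theorem, with the no-poles theorem included, in a few pages. The main idea is to reverse an implication. There is a well-known Hall algebra identity for framed representations, due to Engel and Reineke \cite{er}, and in \cite{scat} it is combined with the no-poles theorem to compute wall-crossing automorphisms. We show that this identity already implies the no-poles theorem. The nearest precedent is Reineke's work on acyclic quivers \cite{reineke}. We discuss this and other earlier work after stating the results.

\subsection{Stability scattering diagram}
\label{intro}
Let $Q$ be a finite quiver with vertex set $V(Q)$. Put $N=\Z^{V(Q)}$ and $M_\R=\Hom_\Z(N,\R)$, and let $N^+\subset N$ be the set of nonzero vectors with non-negative entries. We write $\delta(d)=\sum_i d_i$ for the total dimension of $d\in N$. The arrows $a\colon s(a)\to t(a)$ of $Q$ define a skew-symmetric form
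\[\langle d,d'\rangle=\sum_a \big(d'_{s(a)}d_{t(a)}-d_{s(a)}d'_{t(a)}\big),\]
and hence a graded Lie algebra
\[\g=\bigoplus_{d\in N^+}\C\cdot x^d,\qquad \{x^d,x^{d'}\}=\langle d,d'\rangle\cdot x^{d+d'}.\]
Let $\hat G$ be the pro-unipotent group of its completion.

Fix a finite potential $W$, that is, a linear combination of cycles in $Q$. Let $\A$ be the category of finite-dimensional modules over the Jacobi algebra $\C Q/(\partial_aW)$. Following King \cite{king}, an object $E\in\A$ is called \emph{$\theta$-semistable}, for $\theta\in M_\R$, if $\theta(E)=0$ and $\theta(A)\leq 0$ for all subobjects $A\subset E$. Here $\theta$ is evaluated on dimension vectors. The semistable objects of dimension vector $d$ are counted by the Joyce invariant $J(d,\theta)\in\Q$, whose definition is recalled in Section \ref{joyce}. We call $\theta$ \emph{general} if the elements of $N^+$ on which it vanishes are all proportional.

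\begin{thm}[{\cite[Theorem 1.1]{scat}}]
\label{main}
For every quiver $Q$ with finite potential $W$ one can find a consistent scattering diagram $\DD$ in $\g$ with the following two properties.
\begin{itemize}
\item[(a)] A point $\theta\in M_\R$ lies in the support of $\DD$ if and only if $\A$ contains a nonzero $\theta$-semistable object.
\item[(b)] If $\theta$ is a general point of the support, the wall-crossing automorphism there is
\[\exp\bigg(\sum_{d\in N^+\cap\,\theta^\perp}J(d,\theta)\cdot x^d\bigg)\in\hat G.\]
\end{itemize}
\end{thm}

In \cite{scat} the quiver is assumed to have no loops or oriented 2-cycles. We shall not need this.

\subsection{Absence of poles}
The motivic Hall algebra of a quiver with relations is an algebra over $\C(t)$, in which $q=t^2$ is the class of the affine line. Roughly speaking, an element is \emph{regular} if it is a combination of classes of varieties whose coefficients have no pole at $q=1$; see Section \ref{regular} for the precise definition. Let $1_\sst(\theta)$ be the class of the stack of $\theta$-semistable objects. The result of Joyce quoted as \cite[Theorem 5.3]{scat} is the following.

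\begin{thm}
\label{nopoles}
For any quiver with relations and any $\theta\in M_\R$, the element $(q-1)\cdot\log 1_\sst(\theta)$ is regular.
\end{thm}

Here is the idea of our proof. Put $g=1_\sst(\theta)$, and let $\sigma$ be the automorphism of the Hall algebra which multiplies by $q^k$ in total dimension $k$. Then $\sigma(g)$ counts semistable objects with a chosen vector, and $\sigma(g)*g^{-1}$ counts those which are generated, in a suitable sense, by that vector. Such pairs have no non-trivial automorphisms, so $\sigma(g)*g^{-1}$ is regular. If the Hall algebra were commutative we could take logarithms and conclude that $(q^k-1)\cdot(\log g)_k$ is regular, which is what we want. In fact regular elements commute only modulo $q-1$, but Lemma \ref{key} shows that this is enough.

\subsection{Relation to earlier work}
Joyce's proof of Theorem \ref{nopoles} uses his theory of virtual projection operators and virtual indecomposables \cite{joyce0,joyce2,joyce3}; see \cite[Section 6.3]{curves}. Behrend and Ronagh \cite{br} obtained a no-poles theorem by diagonalizing an inertia operator on the Hall algebra. Bu, Ib\'a\~nez N\'u\~nez and Kinjo \cite{bik} gave a simpler argument than Joyce's, valid for general stacks, within their theory of component lattices. These theories reach much further than our argument, which needs a framing. For Theorem \ref{main}, however, they can be replaced by Lemmas \ref{free}--\ref{key}, in which the only automorphism groups that have to be examined are trivial.

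The framed identity of Lemma \ref{framed} is a case of \cite[Lemma 9.4]{scat}, and goes back to \cite[Lemma 5.1]{er}. For acyclic quivers Reineke \cite{reineke} used it to show that ratios like $\sigma(g)*g^{-1}$ have no poles at $q=1$ in a quantum torus, so that conjugation by $g$ has a classical limit. Kontsevich and Soibelman \cite[Section 7]{ks} also express absence of poles in terms of conjugation. The passage from logarithms to conjugation appears in \cite[Section 6.3]{curves}, and our Lemma \ref{key} goes the other way. Solving a framed identity recursively for unframed invariants is a familiar device in enumerative geometry \cite{js,joyce21,km}. What we have not found in the literature is its use to prove Theorem \ref{nopoles}.

The other steps are known arguments in a more economical form. Lemmas \ref{comm} and \ref{integrate} are matrix versions of results in \cite[Section 5]{intro}, which in turn derive from \cite{joyce2}. Lemma \ref{hessian} is equivalent to a standard formula for the antisymmetrized Euler form (see \cite[Chapter 7]{js}), which \cite{scat} deduces from the Calabi--Yau property of the Ginzburg algebra. We read it off from the weights of a $\C^*$-action on the potential, of the kind used in \cite{js,ks}. Consistency comes from the formula for path-ordered products in \cite[Section 6.6]{scat}. We check this directly using the torsion-free classes of Baumann, Kamnitzer and Tingley \cite{bkt}, so that neither Harder--Narasimhan filtrations nor the reconstruction result of \cite[Section 3]{scat} are required. Treffinger \cite{treffinger} has recently used the same mechanism to construct scattering diagrams for Artin algebras, with values in picture groups.

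We take for granted the construction of the motivic Hall algebra, which is needed to define $J(d,\theta)$, together with standard facts about Euler characteristics and algebraic spaces. No result of \cite{scat} is used.

\section{Scattering diagrams}

This section fixes terminology. The definitions are those of \cite[Section 2]{scat}.

\subsection{}
Let $\h$ be an $N^+$-graded Lie algebra over $\C$, and let $\h_{\leq k}$ be its quotient by the pieces of degree $n$ with $\delta(n)>k$. This quotient is nilpotent, so the Baker--Campbell--Hausdorff formula defines a group $\exp(\h_{\leq k})$. The pro-unipotent group of $\h$ is the inverse limit of these groups.

A \emph{cone complex} is a finite set of convex rational polyhedral cones in $M_\R$, closed under taking faces, any two of which meet in a common face. Its \emph{support} is the union of its cones, and its \emph{walls} are its cones of codimension one. We only need complexes whose cones have positive codimension. An \emph{$\h_{\leq k}$-complex} is a cone complex in which each wall $\dd$ carries a label $\phi(\dd)\in\h_{\leq k}$, involving only degrees $n$ with $\dd\subset n^\perp$.

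A smooth path $\gamma\colon[0,1]\to M_\R$ is \emph{generic} if it avoids the cones of codimension at least two, is transverse to the walls, and has neither endpoint on a wall with nonzero label. Each time $\gamma$ crosses a wall $\dd\subset n^\perp$ with $n\in N^+$, record the element $\exp(\pm\phi(\dd))$, taking the plus sign if $\gamma(s)(n)$ is decreasing. The product of these elements, with later crossings on the left, is denoted $\Phi(\gamma)$. The complex is \emph{consistent} if $\Phi(\gamma)$ depends only on the endpoints of $\gamma$. Two complexes are \emph{equivalent} if they give the same product for every path which is generic for both.

\subsection{}
\label{push}
A \emph{scattering diagram} in $\h$ is a sequence $\DD=(\DD_k)_{k\geq 1}$ of $\h_{\leq k}$-complexes such that, for $j<k$, reducing the labels of $\DD_k$ to $\h_{\leq j}$ gives a complex equivalent to $\DD_j$. It is consistent if every $\DD_k$ is, and its support is the union of their supports. The \emph{wall-crossing automorphism} at a general point $\theta$ of the support is the limit of the elements $\exp\phi(\dd_k)$, where $\dd_k$ is the wall of $\DD_k$ through $\theta$.

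Altering a generic path close to an endpoint does not change its product. Consistency and equivalence can therefore be tested on paths whose endpoints lie outside the supports. For such paths genericity does not depend on the labels. It follows that applying a homomorphism of graded Lie algebras to the labels of a consistent scattering diagram gives a consistent scattering diagram with the same support.

\section{Motivic Hall algebras}

Until Section \ref{potential} we allow an arbitrary two-sided ideal $I\subset\C Q$, and $\A$ denotes the category of finite-dimensional $\C Q/I$-modules. In this section we recall the Hall algebra of $\A$ and compute the product of two regular elements.

\subsection{}
\label{hall}
Let $\Rep(d)$ be the affine scheme of tuples of matrices $\rho_a\colon\C^{d_{s(a)}}\to\C^{d_{t(a)}}$ satisfying the relations $I$, and put $\GL(d)=\prod_i\GL(d_i)$. The stack $\M$ of objects of $\A$ is the disjoint union of the quotients $\M_d=[\Rep(d)/\GL(d)]$.

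The virtual Poincar\'e polynomial $\Upsilon(X)\in\Z[t]$ of a variety $X$ takes the value $e(X)$, the Euler characteristic, at $t=-1$. It sends the affine line to $q=t^2$, and extends to a $\Q(t)$-valued invariant of finite type stacks with affine stabilizers. The motivic Hall algebra $H=\bigoplus_d H_d$ is an associative graded $\C(t)$-algebra, with $H_d$ spanned by the classes $[X\to\M_d]$ of such stacks over $\M_d$. We often write simply $[X]$. We use the following features of its construction \cite[Sections 2--4]{intro}.
\begin{itemize}
\item[(H1)] Classes are additive over stratifications. A representable morphism $X\to Y$ over $\M$ which is an equivalence on $\C$-points gives $[X]=[Y]$.
\item[(H2)] If $Y\to X$ is a morphism over $\M$ whose pullback to any scheme is a Zariski locally trivial fibration with fibre $V$, then $[Y]=\Upsilon(V)\cdot[X]$. This applies to vector bundles and to torsors under vector groups.
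\item[(H3)] The product $[X]*[X']$ is the class of the stack of points $p\in X$, $p'\in X'$ together with an extension $0\to E_p\to E\to E_{p'}\to 0$ of the corresponding objects, mapped to $\M$ by $E$. The unit is $\one=[\M_0]$.
\item[(H4)] The rule $[X\to\M_d]\mapsto\Upsilon(X)$ defines a $\C(t)$-linear map $\Upsilon\colon H_d\to\C(t)$.
\end{itemize}
A stack over $\M$ whose part over each $\M_d$ is as above has a class in the completion $\hat H=\prod_d H_d$. Elements of $\hat H$ with constant term $\one$ have inverses and logarithms.

\subsection{}
\label{regular}
Put $[k]_q=1+q+\cdots+q^{k-1}$, and consider the ring
\[R=\C[t,t^{-1}]\big[\,[k]_q^{-1}:k\geq 1\,\big]\subset\C(t).\]
As in \cite{scat}, let $H_\reg\subset H$ be the $R$-span of the classes $[X\to\M]$ with $X$ a variety. An element of $\hat H$ is \emph{regular} if all its components lie in $H_\reg$. We also set
\[\{b,b'\}=(q-1)^{-1}\cdot(b*b'-b'*b).\]

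\begin{lemma}
\label{comm}
If $b$ and $b'$ are regular then so are $b*b'$ and $\{b,b'\}$.
\end{lemma}

\begin{proof}
A vector bundle on a variety is trivial on the pieces of some stratification. Hence $H_\reg$ is spanned by the classes of maps from varieties to the schemes $\Rep(d)$. Take two such maps $\rho\colon X\to\Rep(d)$ and $\rho'\colon X'\to\Rep(d')$, and put
\[U(d,d')=\bigoplus_a\Hom(\C^{d'_{s(a)}},\C^{d_{t(a)}}).\]
Let $Z\subset X\times X'\times U(d,d')$ be the closed subscheme of triples $(p,p',u)$ for which the matrices
\begin{equation}
\label{block}
\begin{pmatrix}\rho(p)&u\\0&\rho'(p')\end{pmatrix}
\end{equation}
satisfy the relations. The upper right block of a product of such matrices is linear in $u$, so the fibre $Z_{p,p'}$ over $(p,p')$ is a linear subspace of $U(d,d')$.

A point of $Z$ is the same as an extension as in (H3), together with a linear splitting at each vertex. The splittings form a torsor under a vector group of dimension $d\cdot d'=\sum_i d_id'_i$. So $[X]*[X']=q^{-d\cdot d'}[Z]$ by (H2).

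Order the coordinates on $U(d,d')$. Let $P(X,X')\subset Z$ be the locus where $u\neq0$ and the first nonzero coordinate of $u$ is $1$, regarded as a disjoint union of locally closed subvarieties. Rescaling $u$ gives a bijective morphism from $\C^*\times P(X,X')$ to the locus $u\neq 0$ in $Z$. Rescaling by $\lambda$ amounts to conjugating \eqref{block} by $\operatorname{diag}(\lambda,1)$, so the resulting family of representations is isomorphic to the one pulled back from $P(X,X')$. Therefore
\begin{equation}
\label{product}
[X]*[X']=q^{-d\cdot d'}\Big([X\times X'\stackrel{\oplus}{\longrightarrow}\M]+(q-1)\cdot[P(X,X')]\Big).
\end{equation}
The first term is symmetric in $X$ and $X'$, and so
\begin{equation}
\label{bracket}
\{[X],[X']\}=q^{-d\cdot d'}\big([P(X,X')]-[P(X',X)]\big).
\end{equation}
Both expressions are regular.
\end{proof}

It follows that $\g_\reg=(q-1)^{-1}\cdot\bigoplus_{d\in N^+}H_{\reg,d}$ is a Lie algebra under the commutator bracket.

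\section{Framed representations}

In this section we prove Theorem \ref{nopoles}. The point $\theta\in M_\R$ is fixed throughout.

\subsection{}
\label{null}
Consider the classes of objects
\begin{align*}
\F(\theta)&=\{E\in\A:\theta(A)\leq 0\text{ for all }A\subset E\},\\
\F^\circ(\theta)&=\{E\in\A:\theta(A)<0\text{ for all }0\neq A\subset E\}.
\end{align*}
Call a subobject $A\subset E$ \emph{null} if $\theta(A)=0$. If $E\in\F(\theta)$ then its null subobjects are semistable. They are also closed under sums and intersections, because
\[\theta(A+B)+\theta(A\cap B)=\theta(A)+\theta(B)\]
and neither term on the left is positive. For any two subobjects $A,B$ of any object $E$ we have
\begin{equation}
\label{split}
\theta(B)=\theta(A\cap B)+\theta\big((A+B)/A\big).
\end{equation}
This shows that an extension of semistable objects is semistable. Conversely, the quotient of a semistable object by a null subobject is clearly semistable.

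By a \emph{vector} in $E\in\A$ we mean an element of the underlying space $\bigoplus_i E_i$. The pairs $(\rho,v)\in\Rep(d)\times\C^{\delta(d)}$ for which $v$ lies in a subrepresentation of a given dimension vector form a closed subset, since Grassmannians are proper. Taking $v=0$ shows that the objects of $\F(\theta)$, the objects of $\F^\circ(\theta)$ and the semistable objects form open substacks of $\M$. We denote their classes in $\hat H$ by $1_\F(\theta)$, $1_{\F^\circ}(\theta)$ and $1_\sst(\theta)$. Each has constant term $\one$.

\subsection{}
Say that a vector $v$ \emph{generates} a semistable object $E$ if no null subobject other than $E$ contains $v$. By the last paragraph such pairs $(E,v)$ form an open subscheme $Y_d\subset\Rep(d)\times\C^{\delta(d)}$. Put
\[\Fr_d(\theta)=[Y_d/\GL(d)],\qquad \Fr(\theta)=\sum_d\,[\Fr_d(\theta)\to\M_d]\in\hat H.\]

\begin{lemma}
\label{free}
The element $\Fr(\theta)$ is regular.
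\end{lemma}

\begin{proof}
Suppose $v$ generates $E$, and let $f$ be an automorphism of $E$ fixing $v$. The kernel and image of $f-1$ are subobjects of $E$ whose values under $\theta$ add up to $\theta(E)=0$. Both are therefore null. The kernel contains $v$, so $f=1$.

Thus $\GL(d)$ acts on $Y_d$ with trivial stabilizers. In characteristic zero this means that the action is free, so $\Fr_d(\theta)$ is an algebraic space of finite type. Such a space has a dense open subscheme \cite[Section II.6]{knutson}, and hence a finite stratification by varieties.
\end{proof}

Let $\sigma$ be the algebra automorphism of $\hat H$ which acts on $H_d$ as multiplication by $q^{\delta(d)}$.

\begin{lemma}
\label{framed}
There is an identity $\sigma(1_\sst(\theta))=\Fr(\theta)*1_\sst(\theta)$.
\end{lemma}

\begin{proof}
By (H2), the left side is the class of the stack of all pairs $(E,v)$ with $E$ semistable and $v$ a vector in $E$. By (H3) and Section \ref{null}, the right side is the class of the stack of such pairs together with a null subobject $A\subset E$ which contains $v$ and is generated by it. This last condition says that $A$ is minimal among the null subobjects containing $v$. Since these are closed under intersection, there is exactly one such $A$. So forgetting $A$ is an equivalence on $\C$-points, and (H1) applies.
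\end{proof}

\subsection{}
The last step is pure algebra.

\begin{lemma}
\label{key}
Suppose $g\in\hat H$ has constant term $\one$, and $\sigma(g)*g^{-1}$ is regular. Then $(q-1)\cdot\log g$ is regular.
\end{lemma}

\begin{proof}
Write $\epsilon=\log g=\sum_{k\geq1}\epsilon_k$, with $\epsilon_k$ of total dimension $k$, and put $\eta_k=(q-1)\cdot\epsilon_k$. Define an operator on $\hat H$ by $T(b)=\sigma(\epsilon)*b-b*\epsilon$. Left and right multiplications commute, so
\begin{equation}
\label{expT}
\exp(T)(\one)=\exp(\sigma(\epsilon))*\exp(-\epsilon)=\sigma(g)*g^{-1}.
\end{equation}
Now $T=\sum_{k\geq 1}T_k$, where
\begin{equation}
\label{Tk}
T_k(b)=q^k\epsilon_k*b-b*\epsilon_k=[k]_q\cdot\eta_k*b+\{\eta_k,b\}.
\end{equation}
The part of \eqref{expT} of total dimension $k$ therefore reads
\[[k]_q\cdot\eta_k+\sum_{r\geq2}\ \sum_{j_1+\cdots+j_r=k}\frac{1}{r!}\,T_{j_1}\cdots T_{j_r}(\one)=\big(\sigma(g)*g^{-1}\big)_k.\]
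Assume by induction that $\eta_j$ is regular for all $j<k$. By \eqref{Tk} and Lemma \ref{comm}, the operators $T_j$ with $j<k$ preserve regular elements, so the double sum is regular. The right side is regular by hypothesis. Since $[k]_q$ is a unit of $R$, it follows that $\eta_k$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nopoles}]
Lemmas \ref{free} and \ref{framed} show that Lemma \ref{key} applies to $g=1_\sst(\theta)$.
\end{proof}

\section{The Hall algebra scattering diagram}

We now assemble the elements $1_\sst(\theta)$ into a scattering diagram in $\g_\reg$. The ideal $I$ is still arbitrary.

\subsection{}
A single identity describes what happens at a wall.

\begin{lemma}
\label{cross}
For each $\theta\in M_\R$ we have $1_\F(\theta)=1_\sst(\theta)*1_{\F^\circ}(\theta)$.
\end{lemma}

\begin{proof}
An object $E\in\F(\theta)$ has a largest null subobject $A$. It is semistable, and $E/A\in\F^\circ(\theta)$ by maximality. Conversely, suppose that $A\subset E$ is semistable and $E/A\in\F^\circ(\theta)$. Then \eqref{split} gives $\theta(B)\leq0$ for all $B\subset E$, with equality only if $B\subset A$. So $E\in\F(\theta)$, and $A$ is its largest null subobject. Now apply (H1) and (H3).
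\end{proof}

\subsection{}
\label{cells}
Fix $k\geq1$. The signs of the numbers $\theta(n)$, for $n\in N^+$ with $\delta(n)\leq k$, divide $M_\R$ into finitely many relatively open cones, which we call cells. Whether an object of dimension at most $k$ is $\theta$-semistable depends only on the cell containing $\theta$, and is a closed condition on $\theta$. Hence
\[\W_k=\{\theta\in M_\R:\text{some $E\neq 0$ of dimension at most $k$ is $\theta$-semistable}\}\]
is a closed union of cells of positive codimension. The closures of these cells form a cone complex with support $\W_k$.

The set $\W_k$ is also the union of the walls of this complex. Indeed, given $\theta\in\W_k$, take a nonzero $\theta$-semistable object of least dimension, with dimension vector $d$. Its nonzero proper subobjects have $\theta<0$, so it remains semistable on a neighbourhood of $\theta$ in $d^\perp$.

Label each wall $\dd$ by $\log 1_\sst(\theta)$, truncated to total dimension at most $k$, where $\theta$ is any point of the relative interior of $\dd$. This does not depend on the choice of $\theta$, and involves only degrees $n$ with $\dd\subset n^\perp$. By Theorem \ref{nopoles} it lies in $(\g_\reg)_{\leq k}$. Call the resulting complex $\DD^H_k$. The following statement contains \cite[Theorem 6.5]{scat}.

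\begin{thm}
\label{hallsc}
The complexes $\DD^H_k$ form a consistent scattering diagram $\DD^H$ in $\g_\reg$. Its support is the set of $\theta$ admitting a nonzero $\theta$-semistable object, and its wall-crossing automorphism at a general such $\theta$ is $1_\sst(\theta)$.
\end{thm}

\begin{proof}
Fix $k$, and discard all objects and all terms of total dimension greater than $k$. By the Baker--Campbell--Hausdorff formula, the exponential embeds the group of $(\g_\reg)_{\leq k}$ in the units of this truncated Hall algebra, so we can compute there. We claim that
\begin{equation}
\label{telescope}
\Phi(\gamma)=1_\F(\gamma(1))*1_\F(\gamma(0))^{-1}
\end{equation}
for every generic path $\gamma$ with endpoints outside $\W_k$. This implies that $\DD^H_k$ is consistent.

Take $\theta\in M_\R$. If $\theta'$ is close enough to $\theta$, then $\theta'(n)$ has the sign of $\theta(n)$ for all $n\in N^+$ with $\delta(n)\leq k$ and $\theta(n)\neq0$. Hence
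\[\F^\circ(\theta)\subset\F(\theta')\subset\F(\theta).\]
If $\theta\notin\W_k$ the outer classes coincide, since null subobjects of objects of $\F(\theta)$ are semistable. Thus $1_\F$ is locally constant on the complement of $\W_k$.

Suppose instead that $\theta$ lies in the relative interior of a wall $\dd\subset n^\perp$, with $n\in N^+$. The dimension vector of any nonzero null subobject is then a positive multiple of $n$. So $\F(\theta')=\F^\circ(\theta)$ if $\theta'(n)>0$, and $\F(\theta')=\F(\theta)$ if $\theta'(n)<0$. By Lemma \ref{cross}, crossing $\dd$ from the positive to the negative side multiplies $1_\F$ on the left by $1_\sst(\theta)=\exp\phi(\dd)$. The product $\Phi(\gamma)$ therefore telescopes, and we obtain \eqref{telescope}.

Now take $j<k$, and a path $\gamma$ which is generic both for $\DD^H_j$ and for the reduction of $\DD^H_k$. For either complex, $\Phi(\gamma)$ is the ordered product of those elements $1_\sst(\gamma(s))^{\pm1}$ which are non-trivial in total dimension at most $j$, with the same signs. So the two complexes are equivalent, and $\DD^H$ is a scattering diagram. The remaining assertions hold by construction.
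\end{proof}

\section{Quivers with potential}
\label{potential}

From now on $I$ is generated by the cyclic derivatives of a finite potential $W$. We show that Euler characteristics define a Lie algebra homomorphism $\g_\reg\to\g$, and deduce Theorem \ref{main}.

\subsection{}
The potential is used only in the next lemma. We keep the notation of the proof of Lemma \ref{comm}, and write $Z_{p',p}\subset U(d',d)$ for the subspace obtained by exchanging $X$ and $X'$.

\begin{lemma}
\label{hessian}
For all $p\in X$ and $p'\in X'$ we have $\dim Z_{p,p'}-\dim Z_{p',p}=\langle d,d'\rangle$.
\end{lemma}

\begin{proof}
Consider the polynomial $w=\tr W$ on the vector space of all representations of $Q$ of dimension vector $d+d'$. Its derivative at a point $\tau$ in the direction $\xi$ is $\sum_a\tr(\xi_a\cdot\tau(\partial_aW))$, so its critical points are the points of $\Rep(d+d')$. Write
\[\tau=\begin{pmatrix}y&u\\u'&y'\end{pmatrix},\qquad u\in U(d,d'),\quad u'\in U(d',d).\]
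Conjugation by $\operatorname{diag}(\lambda,1)$ preserves $w$ and sends $(u,u')$ to $(\lambda u,\lambda^{-1}u')$. So each monomial of $w$ has the same degree in $u$ as in $u'$, and
\[w=w_0(y,y')+B_{y,y'}(u,u')+(\text{terms of degree at least 2 in each of $u$, $u'$}),\]
with $B_{y,y'}$ bilinear.

Set $(y,y')=(\rho(p),\rho'(p'))$ and $B=B_{y,y'}$. The direct sum of $y$ and $y'$ satisfies the relations, so $(y,y')$ is a critical point of $w_0$. Hence a point with $u'=0$ is critical for $w$ exactly when $B(u,-)=0$, and a point with $u=0$ is critical exactly when $B(-,u')=0$. In other words $Z_{p,p'}$ and $Z_{p',p}$ are the left and right kernels of $B$. Both have codimension equal to the rank of $B$, so their dimensions differ by $\dim U(d,d')-\dim U(d',d)=\langle d,d'\rangle$.
\end{proof}

\subsection{}
The map $\Upsilon$ of (H4) sends $H_{\reg,d}$ into $R$, and elements of $R$ can be evaluated at $t=-1$, where $q=1$. So the Euler characteristic extends to regular elements by the formula $e(b)=\Upsilon(b)|_{t=-1}$. Define a graded $\C$-linear map
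\[\Psi\colon\g_\reg\to\g,\qquad \Psi\big((q-1)^{-1}\cdot b\big)=e(b)\cdot x^d\quad\text{for }b\in H_{\reg,d}.\]

\begin{lemma}
\label{integrate}
The map $\Psi$ is a homomorphism of Lie algebras.
\end{lemma}

\begin{proof}
The commutator of $(q-1)^{-1}b$ and $(q-1)^{-1}b'$ is $(q-1)^{-1}\{b,b'\}$. By \eqref{bracket} it is therefore enough to show that
\[e(P(X,X'))-e(P(X',X))=\langle d,d'\rangle\cdot e(X)\,e(X').\]
The fibre of $P(X,X')\to X\times X'$ over $(p,p')$ maps bijectively to the projective space of $Z_{p,p'}$, so its Euler characteristic is $\dim Z_{p,p'}$. Stratify $X\times X'$ so that $\dim Z_{p,p'}$ and $\dim Z_{p',p}$ are constant on each stratum $S$. By Lemma \ref{hessian}, the stratum $S$ contributes $\langle d,d'\rangle\cdot e(S)$ to the left side. Summing over the strata gives the result.
\end{proof}

\subsection{}
\label{joyce}
As in \cite[Section 11.2]{scat}, the \emph{Joyce invariant} $J(d,\theta)$ is the Euler characteristic of the degree $d$ component of $(q-1)\cdot\log1_\sst(\theta)$. This makes sense by Theorem \ref{nopoles}, and vanishes unless $\theta(d)=0$. Thus
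\begin{equation}
\label{J}
\Psi(\log1_\sst(\theta))=\sum_{d\in N^+\cap\,\theta^\perp}J(d,\theta)\cdot x^d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $\Psi$ to the labels of the diagram $\DD^H$ of Theorem \ref{hallsc}. By Lemma \ref{integrate} and Section \ref{push}, the result is a consistent scattering diagram $\DD$ in $\g$ with the same support, which gives (a). Its wall-crossing automorphism at a general point $\theta$ is the exponential of \eqref{J}, which gives (b).
\end{proof}

\end{document}
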